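\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\SKh}{\mathrm{SKh}}
\newcommand{\SFH}{\mathrm{SFH}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Link Floer homology and the conjugacy problem]{Link Floer homology and the conjugacy problem\\ in the braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the link Floer homology of a closed braid and its axis computes the minimal length of the conjugacy class in the band generators. Consequently, it determines every braid up to finitely many conjugacy classes. Finiteness fails if the gradings are forgotten, and the number of classes is unbounded even if all powers of the braid are used. The latter fact answers a question of Baldwin and Grigsby.
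\end{abstract}
\maketitle

\section{Introduction}

Let $B_n$ be the braid group on $n$ strands, with Artin generators $\sigma_1,\dots,\sigma_{n-1}$, and let $\sim$ denote conjugacy. Birman, Ko and Lee \cite{BKL} solve the word and conjugacy problems in $B_n$ using the \emph{band generators} $a_{ij}$ and the element $\delta$,
\[a_{ij}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1}\quad(1\le i<j\le n),\qquad \delta=\sigma_1\cdots\sigma_{n-1}.\]
(Their conventions differ from ours by an inner automorphism.) For $\sigma\in B_n$ and $m\in\Z$, set
\[\ell_m(\sigma)=\min\{\mbox{length of }w \mid w\mbox{ is a word in the }a_{ij}^{\pm1}\mbox{ and }\sigma\sim w\delta^m\}.\]
Thus $\ell_0(\sigma)$ is the band length of the conjugacy class of $\sigma$.

Write $\widehat\sigma$ for the closure of $\sigma$, $|\widehat\sigma|$ for its number of components, and $B$ for the braid axis, oriented so that $\mathrm{lk}(\widehat\sigma,B)=n$. Baldwin and Grigsby \cite{BG} examined two invariants of the conjugacy class of $\sigma$: the sutured annular Khovanov homology $\SKh(\widehat\sigma)$ and the link Floer homology $\HFL(\widehat\sigma\cup B)$. Their main theorem says that the first recognizes the trivial braid, and that the second does so among pure braids \cite[Thm.~1]{BG}. They also showed that both take the same value on $\sigma$ and on its \emph{reverse} $\sigma^r$, obtained by reading an Artin word for $\sigma$ backwards \cite[Thm.~2]{BG}. So these invariants solve the word problem and not the conjugacy problem. How far are they from solving the latter?

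Subsequent work has identified many particular braids which they detect. Link Floer homology recognizes braid axes \cite{Martin}. There are detection results, in one theory or the other, for certain braids $\sigma_1\cdots\sigma_{n-1}$ \cite{BinnsMartin}, for closed $2$-braids \cite{BinnsDey}, for several closed $3$-braids \cite{Binns}, and for the closures of $(\sigma_1\sigma_2^{-1})^N$ \cite{Saurabh}. For general braids, Binns and Hubbard \cite{BinnsHubbard} bound the fractional Dehn twist coefficient by the rank of $\SKh$. These results do not exclude the possibility that infinitely many conjugacy classes have the same homology.

We exclude it here for link Floer homology. We prove that, for every braid $\sigma$ and every integer $m$, the Alexander gradings in which $\HFL(\widehat\sigma\cup B)$ is supported satisfy
\[2\max\,(A_{\widehat\sigma}-mA_B)=\ell_m(\sigma)+|\widehat\sigma|+|m|\]
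(cf.\ Theorem \ref{thm:length}). It follows that \emph{only finitely many conjugacy classes of braids have any given link Floer homology}, and that this homology determines the summit infimum and supremum used in the algorithm of \cite{BKL} (cf.\ Corollary \ref{cor:finite}). Trivial braid detection is the case of length zero.

One might hope to strengthen this in two ways, and we show that neither is possible. First, the total dimension of $\HFL(\widehat\sigma\cup B)$ does not suffice: for each $n\geq 6$ it is constant on an infinite set of conjugacy classes in $B_n$ (cf.\ Theorem \ref{thm:rank}). Second, the finite ambiguity is not bounded. Baldwin and Grigsby asked whether either homology, computed for all powers of $\sigma$, determines $\sigma$ up to conjugation and reversal, at least for alternating braids \cite[Question 4.1]{BG}. We give arbitrarily large families of alternating $3$-braids for which the answer is no in both theories (cf.\ Theorem \ref{thm:powers}). This last theorem is our only result about $\SKh$.

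\subsection*{Sources of the methods}
The Floer-theoretic input to Theorem \ref{thm:length} is the theorem of Ozsv\'ath and Szab\'o that link Floer homology determines the Thurston norm \cite{OSnorm}. The passage between band words and surfaces goes back to Bennequin \cite{Bennequin} and Rudolph \cite{Rudolph}, and the use of foliated surfaces to prove finiteness theorems for braids is due to Birman and Menasco \cite{BM}. What makes our count exact is that the surface is minimized in the complement of the axis. Shortest band words were studied for $n=3$ by Xu \cite{Xu} and for $n=4$ by Kang, Ko and Lee \cite{KKL}. Dasbach and Mangum \cite{DM} used positive band words to compute Thurston norms. Twist families with constant Floer homology, detected by exact triangles, appear in work of Hedden and Watson \cite{HW}. The words in Theorem \ref{thm:powers} are a positive variant of Horowitz's words with equal traces \cite{Horowitz}.

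\section{Link Floer Homology and Sutured Annular Khovanov Homology}\label{sec:background}

This section collects the results that we will quote. Coefficients are in $\Z/2\Z$ throughout.

\subsection{Link Floer Homology}
The group $\HFL(L)$ of an oriented link $L\subset S^3$ has a Maslov grading $d$ and an Alexander grading $A_i$ for each component \cite{OSlink}. Its Alexander support is symmetric about the origin. Summing all of the $A_i$ gives $\HFK(L)$, up to a shift in $d$. For $L=\widehat\sigma\cup B$ we follow \cite{BG} and retain only $d$, $A_B$, and the sum $A_{\widehat\sigma}$ of the gradings of the components of $\widehat\sigma$.

Let $E$ be the exterior of $L$. For a compact oriented surface $S$, let $\chi_-(S)$ be the sum of $\max(0,-\chi)$ over its components. The \emph{Thurston norm} $\|h\|$ of $h\in H^1(E;\Z)$ is the minimum of $\chi_-(S)$ over properly embedded surfaces $S$ dual to $h$. If $L$ has no split unknotted component and has oriented meridians $\mu_i$, then by \cite[Thm.~1.1]{OSnorm},
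\begin{equation}\label{eqn:norm}
\|h\|+\sum_i|h(\mu_i)|=2\max\Big\{\sum_i h(\mu_i)A_i\ \Big|\ \HFL(L;A_1,A_2,\dots)\neq0\Big\}.
\end{equation}

Let $\overline\Psi$ be the reduced Burau representation, with variable $T$. The multivariable Alexander polynomial of $\widehat\sigma\cup B$, with $T$ assigned to each component of $\widehat\sigma$ and $\lambda$ to $B$, is $\det(1-\lambda\overline\Psi(\sigma))$ \cite{Morton}. Up to a signed monomial, the graded Euler characteristic of $\HFL(\widehat\sigma\cup B)$ is therefore
\begin{equation}\label{eqn:euler}
(T-1)^{|\widehat\sigma|}(\lambda-1)\det(1-\lambda\overline\Psi(\sigma)).
\end{equation}
Forgetting $\widehat\sigma$ gives the following (cf.\ \cite{OSlink}, \cite[Lem.~2.2]{BG}).

\begin{lemma}\label{lem:ss}
For $\sigma\in B_n$, there is a spectral sequence starting at $\HFL(\widehat\sigma\cup B)$ whose last page has dimension $2^{|\widehat\sigma|}$, lies in the grading $A_B=n/2$, and has top Maslov grading $0$.
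\end{lemma}

The \emph{quasi-alternating} links form the smallest class which contains the unknot, and which contains $L$ whenever it contains the two resolutions $L_0,L_1$ of a crossing of $L$ and $\det L=\det L_0+\det L_1$. This class includes the links with connected alternating diagrams. Manolescu and Ozsv\'ath \cite[Thm.~2]{MO} prove that a quasi-alternating link is \emph{thin}: $d-\sum_iA_i$ is constant on the support of $\HFL(L)$.

\subsection{Surgery}\label{sec:surgery}
The group $\HFL(L)$ is the sutured Floer homology $\SFH$ of $E$ with two meridional sutures on each boundary torus \cite[Prop.~9.2]{Juhasz}. For a framed knot $K$ in a balanced sutured manifold $M=M_\infty(K)$, there is an exact triangle
\[\cdots\to\SFH(M_\infty(K))\to\SFH(M_0(K))\to\SFH(M_1(K))\to\SFH(M_\infty(K))\to\cdots\]
whose maps are those of the $2$-handle cobordisms (cf.\ \cite[Sec.~8]{OSknot}, \cite[Sec.~4]{GW}). These maps are functorial \cite{JuhaszCob}. In particular, the maps associated to disjoint framed knots commute, and the kernel of $\SFH(M)\to\SFH(M_0(K))$ depends only on the framed isotopy class of $K$.

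\subsection{Sutured Annular Khovanov Homology}\label{sec:SKh}
The group $\SKh(\widehat\sigma)$ has homological, quantum and annular gradings $(i,j,k)$. Let $e(\sigma)$ be the exponent sum of $\sigma\in B_n$. The summand $k=n$ has dimension one and lies in $(i,j)=(0,e(\sigma)+n)$. The graded Euler characteristic is given by the annular Kauffman bracket \cite[Sec.~2]{Roberts}. So, up to a factor depending only on the numbers of positive and negative crossings, it is the value on $\sigma$ of a fixed trace function on the Temperley--Lieb algebra $TL_n$. Finally, Roberts \cite[Thm.~4.1]{Roberts} proves that $k-j+2i$ is constant on the support of $\SKh$ for a connected alternating diagram in the annulus which meets a spanning arc an odd number of times.

\section{Band Length Detection: Conjugacy Up To Finite Ambiguity}

In this section we prove our main result.

\begin{theorem}\label{thm:length}
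For every $\sigma\in B_n$ and $m\in\Z$,
\[2\max\big\{A_{\widehat\sigma}-mA_B\ \big|\ \HFL(\widehat\sigma\cup B;A_{\widehat\sigma},A_B)\neq0\big\}=\ell_m(\sigma)+|\widehat\sigma|+|m|.\]
\end{theorem}

Call a band word \emph{positive} if it uses only the letters $a_{ij}$, and \emph{negative} if it uses only the $a_{ij}^{-1}$. The \emph{summit infimum} of $\sigma$ is the largest $m$ for which $\sigma\sim w\delta^m$ with $w$ positive. The \emph{summit supremum} is the smallest $m$ for which this holds with $w$ negative. Braids given by positive band words are called \emph{strongly quasipositive}.

\begin{corollary}\label{cor:finite}
Let $\sigma\in B_n$ with $n\geq2$.
\begin{enumerate}[(a)]
\item The Alexander support of $\HFL(\widehat\sigma\cup B)$ determines $n$, $e(\sigma)$, $|\widehat\sigma|$, every $\ell_m(\sigma)$, and the summit infimum and supremum of $\sigma$. In particular, it determines whether $\sigma$ is conjugate to a strongly quasipositive braid.
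\item Let $\ell=\min_m\ell_m(\sigma)$. The braids $\tau$, on any number of strands, with $\HFL(\widehat\tau\cup B)\cong\HFL(\widehat\sigma\cup B)$ lie in at most $(n^2-n)^{\ell}$ conjugacy classes.
\end{enumerate}
\end{corollary}

When $\sigma$ is trivial, part (b) is \cite[Thm.~1(b)]{BG} without the hypothesis that the braid be pure. The theorem rests on a computation of the Thurston norm, which we carry out first.

\subsection{Fans and the Thurston Norm}
Identify $S^3-N(B)$ with $D\times S^1$, where $D\subset\C$ is the unit disk and $S^1$ has coordinate $\theta$ modulo $2\pi$. We arrange that $\widehat\sigma$ is positively transverse to the disks $D\times\{\theta\}$, and that $\{z\}\times S^1$ is an oriented meridian of $B$ for $z\in\partial D$. Positive half twists are counterclockwise as $\theta$ increases. Place the marked points at $p_j=\frac12\exp(-2\pi j\sqrt{-1}/n)$. Then $a_{ij}$ is the positive half twist about the chord $p_ip_j$, and $\delta$ is the rigid rotation through $2\pi/n$.

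\begin{definition}
A \emph{fan} in a disk with $n$ marked points is a set of $n$ disjoint arcs, one running from each marked point to the boundary. The \emph{standard fan} $\Gamma$ consists of the radial arcs $\Gamma_j$ from $p_j$ to $2p_j$.
\end{definition}

Braids act on the right on fans, taken up to isotopy fixing the endpoints. Cutting along a fan leaves a disk with no interior marked points. Hence a braid $\xi$ is determined by $(\Gamma)\xi$, by the Alexander lemma. For the same reason, any fan with the same outer endpoints as $\Gamma$ can be carried to $\Gamma$ by an isotopy of $D$ which fixes $\partial D$ but may move the marked points.

\begin{lemma}\label{lem:fan}
The fans obtained from $\Gamma$ by one oriented saddle move between distinct arcs are exactly the fans $(\Gamma)a_{ij}^{\pm1}$. An oriented saddle move which merges a circle with an arc of a fan, or splits a circle off, does not change the isotopy class of the fan.
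\end{lemma}

\begin{proof}
The core of an oriented saddle between $\Gamma_i$ and $\Gamma_j$ joins either their left sides or their right sides. Each side occurs once on the boundary of the disk obtained by cutting along $\Gamma$, so there are exactly two such cores up to isotopy. Both lie in a neighborhood of $\Gamma_i\cup p_ip_j\cup\Gamma_j$.

Straighten this union to a horizontal line with $p_i$ on the left. One core leaves $\Gamma_i$, passes below $p_i$, crosses the chord, passes above $p_j$, and ends on $\Gamma_j$. The saddle move produces an arc from $p_i$ passing above $p_j$ to the right, and an arc from $p_j$ passing below $p_i$ to the left. This is $(\Gamma)a_{ij}$. The other core is the mirror image of the first and gives $(\Gamma)a_{ij}^{-1}$.

A circle disjoint from a fan bounds a disk containing no marked point. So the moves in the second statement change a single arc by a homotopy, and hence by an isotopy, in the complement of the other arcs.
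\end{proof}

Let $E$ be the exterior of $\widehat\sigma\cup B$. Let $h_m\in H^1(E;\Z)$ be the class taking the value $1$ on each meridian of $\widehat\sigma$ and $-m$ on the meridian of $B$. It takes the value $n$ on $\partial D$, so its restriction to $\partial D\times S^1$ is dual to the coherently oriented multicurve
\[C_m=\{(z,\theta)\mid z^n=\exp(m\theta\sqrt{-1})\}.\]

\begin{proposition}\label{prop:norm}
$\|h_m\|=\ell_m(\sigma)$.
\end{proposition}

\begin{proof}
Suppose that $\sigma\sim w\delta^m$. We describe a surface in the exterior of the closure of $w\delta^m$ and its axis by giving its level sets. Begin with $\Gamma$. For each letter $a_{ij}^{\pm1}$ of $w$, carry the fan along the braid to $(\Gamma)a_{ij}^{\pm1}$, and return to $\Gamma$ by the saddle move of Lemma \ref{lem:fan}. Along $\delta^m$, rotate $\Gamma$ rigidly. The resulting surface meets each meridian of the braid once positively, and it meets $\partial D\times S^1$ in a multicurve isotopic to $C_m$. So it is dual to $h_m$. The Euler characteristic of each component is minus its number of saddles, and there is one saddle for each letter of $w$. Thus $\|h_m\|\le\ell_m(\sigma)$. We prove the opposite inequality in three steps.

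\smallskip\noindent\emph{Step 1: Choosing a surface.}
Among the surfaces $S$ dual to $h_m$ with $\chi_-(S)=\|h_m\|$, choose one with the fewest boundary components. Closed surfaces in a link exterior vanish in $H_2(E,\partial E)$, so we may assume that $S$ has no closed components. Capping off an innermost inessential boundary curve does not increase $\chi_-$. Neither does joining two adjacent, oppositely oriented boundary curves by an annulus parallel to $\partial E$. Therefore $\partial S$ meets each boundary torus in essential, coherently oriented curves.

After an isotopy, $\partial S$ meets $\partial D\times S^1$ in $C_m$, and it meets each remaining torus in one curve crossing every meridian transversely once. We may also assume that $\theta|_S$ is a Morse function whose critical points lie in the interior and at distinct levels.

A regular level of $S$ is an oriented $1$-manifold. It has one initial point at each strand of the braid, $n$ terminal points on $\partial D$, and no other endpoints. Hence \emph{every regular level is the union of a fan and some circles.}

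\smallskip\noindent\emph{Step 2: Counting saddles.}
The critical points are of four kinds:
\begin{enumerate}[(i)]
\item centers, at which a circle is born or dies;
\item saddles at which a circle merges with or splits from an arc;
\item saddles involving only circles;
\item saddles between two distinct arcs.
\end{enumerate}
Form a graph with an edge for each maximal family of regular level circles, and a vertex for each critical point of type (i), (ii) or (iii). These vertices have valence $1$, $1$ and $3$, respectively. Suppose that a component of the graph has $c$, $p$ and $q$ vertices of the three types. Its Euler characteristic is $(c+p-q)/2$, which is at most $1$. Moreover $p\geq1$, since otherwise its circles would sweep out a closed component of $S$. Hence
\[c\le q-p+2\le p+q.\]
Now $-\chi(S)$ is the number of saddles minus the number of centers. Summing over the components of the graph, we see that the number of saddles of type (iv) is at most $-\chi(S)\le\|h_m\|$.

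\smallskip\noindent\emph{Step 3: Reading off a word.}
Isotopies of $D\times S^1$ which take disks $D\times\{\theta\}$ to such disks preserve the conjugacy class of the braid. By such an isotopy, we arrange that all critical levels lie in $(0,\pi)$, that the outer endpoints of the fans are the $n$th roots of unity for $\theta\in[0,\pi]$, and that these endpoints rotate through $2\pi m/n$ over $[\pi,2\pi]$. Choose regular levels $0=\theta_0<\dots<\theta_r=\pi$ with at most one critical level between consecutive ones. By further isotopies near these levels, we make the fan standard at each $\theta_i$.

Cutting at these levels gives $\sigma\sim\xi_1\cdots\xi_r\xi$, where $\xi_i$ lies over $[\theta_{i-1},\theta_i]$ and $\xi$ over $[\pi,2\pi]$. If $[\theta_{i-1},\theta_i]$ contains a saddle of type (iv), then $(\Gamma)\xi_i$ and $\Gamma$ differ by that saddle move. In this case $\xi_i$ is a band generator or the inverse of one, by Lemma \ref{lem:fan}. Otherwise $(\Gamma)\xi_i=\Gamma$, and $\xi_i$ is trivial. Over $[\pi,2\pi]$ the fan moves by an isotopy. Undoing the rotation of its endpoints shows that $(\Gamma)\xi\delta^{-m}=\Gamma$, so $\xi=\delta^m$. By Step 2, $\ell_m(\sigma)\le\|h_m\|$.
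\end{proof}

\subsection{Proofs of Theorem \ref{thm:length} and Corollary \ref{cor:finite}}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Every component of $\widehat\sigma$ links $B$, so (\ref{eqn:norm}) applies to $\widehat\sigma\cup B$. Take $h=h_m$. Then $\sum_i|h(\mu_i)|=|\widehat\sigma|+|m|$ and $\sum_ih(\mu_i)A_i=A_{\widehat\sigma}-mA_B$, while $\|h\|=\ell_m(\sigma)$ by Proposition \ref{prop:norm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
If $\sigma\sim w\delta^m$, then $w$ has exponent sum $e(\sigma)-m(n-1)$. So $w$ can be chosen positive if and only if $\ell_m(\sigma)=e(\sigma)-m(n-1)$, and negative if and only if $\ell_m(\sigma)=m(n-1)-e(\sigma)$.

Conjugation by $\delta$ permutes the band generators, and each $a_{ij}^{-1}\delta$ is given by a positive word \cite{BKL}. Hence the first case occurs for all $m\ll0$ and the second for all $m\gg0$. The quantity in Theorem \ref{thm:length} is therefore $n|m|+e(\sigma)+|\widehat\sigma|$ for $m\ll0$, and $n|m|-e(\sigma)+|\widehat\sigma|$ for $m\gg0$. This determines $n$, $e(\sigma)$ and $|\widehat\sigma|$. The theorem then gives every $\ell_m(\sigma)$, and the criteria above give the summit infimum and supremum. This proves (a).

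For (b), choose $m$ with $\ell_m(\sigma)=\ell$. By (a), $\tau$ lies in $B_n$ and is conjugate to $w\delta^m$, where $w$ is a word of length $\ell$ in the $n^2-n$ letters $a_{ij}^{\pm1}$.
\end{proof}

\begin{remark}
The case $m=-1$ says that the top Alexander grading of $\HFK(\widehat\sigma\cup B)$ is $\frac12(\ell_{-1}(\sigma)+|\widehat\sigma|+1)$. For fixed $n$, this one number already determines $\sigma$ up to finitely many conjugacy classes.
\end{remark}

\begin{remark}
The exterior for $\sigma^k$ is a $k$-fold cover of $E$, and $h_m$ pulls back to $h_{km}$. The Thurston norm is multiplicative under finite covers \cite[Cor.~6.13]{Gabai}, so $\ell_{km}(\sigma^k)=k\,\ell_m(\sigma)$ for $k\geq1$. In particular, if a band word is shortest in its conjugacy class, then so are all of its powers.
\end{remark}

\section{Twisting a Commutator: No Finiteness Without Gradings}

We now show that Corollary \ref{cor:finite}(b) is false for the ungraded homology.

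\begin{theorem}\label{thm:rank}
For every $n\geq6$, there are infinitely many pairwise non-conjugate braids $\sigma\in B_n$ for which $\HFL(\widehat\sigma\cup B)$ has the same total dimension.
\end{theorem}

The following lemma controls the effect of passing one surgery curve through another.

\begin{lemma}\label{lem:commute}
Let $X$ be a framed knot in a balanced sutured manifold $M$. Let $Y$ and $Y'$ be framed knots in $M-X$ which are framed isotopic in $M$. For $s,t\in\{\infty,0,1\}$, let $H_{st}$ and $H'_{st}$ be the sutured Floer homologies of $(s,t)$-surgery on $X\cup Y$ and on $X\cup Y'$. Then
\[|\dim H_{11}-\dim H'_{11}|\le3(\dim H_{00}+\dim H'_{00}).\]
\end{lemma}

\begin{proof}
Consider the maps
\[f_t\colon H_{\infty t}\to H_{0t},\qquad j_t\colon H_{1t}\to H_{\infty t},\qquad g_s\colon H_{s\infty}\to H_{s0}\]
in the exact triangles of Subsection \ref{sec:surgery}. By exactness,
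\[\dim H_{11}=\dim H_{1\infty}+\dim H_{10}-2\rk g_1,\]
and the dimensions of the kernel and cokernel of $j_0$ add up to $\dim H_{00}$. So both $|\dim H_{10}-\dim H_{\infty0}|$ and $|\rk g_1-\rk(j_0g_1)|$ are at most $\dim H_{00}$. Since $j_0g_1=g_\infty j_\infty$, the image of $j_0g_1$ is $g_\infty(\ker f_\infty)$. Thus $\dim H_{11}$ is within $3\dim H_{00}$ of
\[Q=\dim H_{1\infty}+\dim H_{\infty0}-2\dim g_\infty(\ker f_\infty).\]
The number $Q$ involves $Y$ only through $\dim H_{\infty0}$ and the subspace $\ker g_\infty\subset\SFH(M)$. Neither changes when $Y$ is replaced by $Y'$. Hence $\dim H'_{11}$ is within $3\dim H'_{00}$ of the same number $Q$.
\end{proof}

Define elements of $B_6\subset B_n$ by
\[x=(\sigma_1\sigma_2)^3,\qquad y=\sigma_3(\sigma_4\sigma_5)^3\sigma_3^{-1},\qquad z=(\sigma_2\sigma_3)^3,\qquad \gamma=z\delta_6^2,\]
where $\delta_6=\sigma_1\cdots\sigma_5$. The braids $x$ and $y$ are full twists about curves enclosing the marked points $\{1,2,3\}$ and $\{3,5,6\}$. Both commute with $\sigma_1$ and $\sigma_5$. With $[x,y]=xyx^{-1}y^{-1}$, our examples are
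\[\beta_k=\sigma_3^{2k}\,[x,y]\,\sigma_3^{-2k}\,\gamma,\qquad k\in\Z.\]
We have $\gamma\sigma_1=\sigma_3\gamma$ and $\gamma\sigma_3=\sigma_5\gamma$. So for any $\rho$ commuting with $\sigma_5$,
\begin{equation}\label{eqn:slide}
\sigma_3^{2k}\rho\,\sigma_3^{-2k}\gamma=\sigma_3^{2k}\rho\,\gamma\,\sigma_1^{-2k}\sim\sigma_1^{-2k}\rho\,\gamma\,\sigma_3^{2k}=\sigma_1^{-2k}\sigma_5^{2k}\rho\,\gamma.
\end{equation}

\begin{lemma}\label{lem:bounded}
The dimension of $\HFL(\widehat\beta_k\cup B)$ is bounded independently of $k$.
\end{lemma}

\begin{proof}
Let $M^k$ be the exterior of the closure of $\sigma_1^{-2k}\sigma_5^{2k}xy\gamma$ and its axis, with meridional sutures. Let $X$ be the twisting curve of $x$, placed in a disk between the factors $y$ and $\gamma$. Let $Y$ and $Y'$ be copies of the twisting curve of $y$, in disks just after and just before that of $X$. Give all three the framings induced by these disks. Then $Y$ and $Y'$ are framed isotopic in $M^k$.

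A $1$-surgery on such a curve inserts a negative full twist. Thus $(1,1)$-surgery on $X\cup Y$ and on $X\cup Y'$ produces the exteriors for
\[\sigma_1^{-2k}\sigma_5^{2k}[x,y]\gamma\sim\beta_k\qquad\mbox{and}\qquad\sigma_1^{-2k}\sigma_5^{2k}\gamma\sim\gamma,\]
respectively, where we have used (\ref{eqn:slide}) with $\rho=[x,y]$ and with $\rho=1$. By Lemma \ref{lem:commute}, it suffices to show that the two $(0,0)$-surgeries do not depend on $k$ as sutured manifolds.

We treat $X\cup Y$; the argument for $X\cup Y'$ is the same. The manifold $M^k$ is obtained from $M^0$ by $\pm1/k$-surgeries on the twisting curves $c$ of $\sigma_1^2$ and $c'$ of $\sigma_5^2$. In $D$, these curves miss the twisting curves of $x$ and $y$. We may therefore place $c$ in the disk of $X$, and $c'$ in the disk of $Y$.

In its disk, $c$ cobounds a pair of pants with $X$ and a meridian of the third strand. After $0$-surgery on $X$, this caps off to an annulus from $c$ to that meridian. The annulus induces the disk framing on $c$, and it misses $Y$ and $c'$. Twisting along it undoes the surgery on $c$. On the boundary, the twist restricts to a power of a meridional Dehn twist, so it preserves the sutures. In the same way, the $0$-surgery on $Y$ lets us undo the surgery on $c'$. Hence the $(0,0)$-surgery on $M^k$ is diffeomorphic to that on $M^0$.
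\end{proof}

\begin{lemma}\label{lem:distinct}
Each conjugacy class of $B_n$ contains $\beta_k$ for only finitely many $k$.
\end{lemma}

\begin{proof}
Put $u=\sigma_3^{2k}[x,y]\sigma_3^{-2k}$. The braid
\[\beta_k^3=(uz)\,(\delta_6^2\,uz\,\delta_6^{-2})\,(\delta_6^4\,uz\,\delta_6^{-4})\,\delta_6^6\]
is pure. The conjugacy classes of its $4$-strand subbraids form a finite set which depends only on the conjugacy class of $\beta_k$. Let $F$ be the homomorphism on pure braids which retains the strands $2,3,4,6$, and write $s_1,s_2,s_3$ for the Artin generators of $B_4$. Then
\[F(u)=s_2^{2k}\,r\,s_2^{-2k},\qquad r=[s_1^2,\,s_2s_3^2s_2^{-1}].\]

The braids $\delta_6^2y\delta_6^{-2}$ and $\delta_6^4x\delta_6^{-4}$ are twists about curves enclosing $\{5,1,2\}$ and $\{5,6,1\}$. Each curve encloses just one retained strand, so $F$ kills both twists. Hence it kills $\delta_6^2u\delta_6^{-2}$ and $\delta_6^4u\delta_6^{-4}$. Next, $F(\delta_6^2z\delta_6^{-2})=F((\sigma_4\sigma_5)^3)=s_3^2$. Finally, $z$, $\delta_6^4z\delta_6^{-4}$ and $\delta_6^6$ all commute with $\sigma_3=\delta_6^4\sigma_5\delta_6^{-4}$. Therefore
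\[F(\beta_k^3)=s_2^{2k}\,r\,s_2^{-2k}\,g,\qquad g=g_1s_3^2g_2,\]
where $g_1$ and $g_2$ commute with $s_2^2$ and do not depend on $k$.

Map $B_4$ to $SL_2(\Z)$ by
\[s_2\mapsto U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad s_1,s_3\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad\mbox{so that}\qquad r\mapsto\begin{pmatrix}13&-8\\-8&5\end{pmatrix}.\]
Each $g_i$ maps to a power of $U$ up to sign, so the lower left entry of the image of $g$ is $\pm2$. The trace of the image of $F(\beta_k^3)$ is a polynomial in $k$. Its coefficient of $k^2$ is $-4$ times the product of the lower left entries of the images of $r$ and $g$, which gives $\pm64$. So the trace takes each value at most twice, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Lemma \ref{lem:distinct}, the $\beta_k$ represent infinitely many conjugacy classes. By Lemma \ref{lem:bounded}, infinitely many of these classes give the same dimension.
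\end{proof}

\begin{remark}
Since $\ell_0(\beta_k)\to\infty$ as $|k|\to\infty$, Theorem \ref{thm:length} shows that the $A_{\widehat\sigma}$-supports of these groups have arbitrarily long gaps.
\end{remark}

\section{Trace Identities: No Uniform Bound}

Lastly, we show that the bound in Corollary \ref{cor:finite}(b) cannot be replaced by a function of $n$, and we answer \cite[Question 4.1]{BG}.

\begin{theorem}\label{thm:powers}
For every $N$, there are alternating braids $\tau_1,\dots,\tau_N\in B_3$ such that $\tau_i\not\sim\tau_j$ and $\tau_i\not\sim\tau_j^r$ for $i\neq j$, while for all $i,j$ and all $k\geq0$,
\begin{enumerate}[(a)]
\item $\SKh(\widehat{\tau_i^k})\cong\SKh(\widehat{\tau_j^k})$,
\item $\HFL(\widehat{\tau_i^k}\cup B)\cong\HFL(\widehat{\tau_j^k}\cup B)$,
\end{enumerate}
as triply graded vector spaces.
\end{theorem}

In this section, a \emph{word} is a word in the two letters $a=\sigma_1$ and $b=\sigma_2^{-1}$, without inverses. It is \emph{mixed} if it contains both letters. The closure of a mixed word is a connected alternating diagram.

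\begin{lemma}\label{lem:QA}
If $w$ is a mixed word or a single letter, then $\widehat w\cup B$ is quasi-alternating.
\end{lemma}

\begin{proof}
At $T=-1$, the representation $\overline\Psi$ sends $a$ and $b$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Let $t\geq2$ be the trace of the image of $w$. The one-variable Alexander polynomials of $\widehat w$ and $\widehat w\cup B$ are
\[\det(1-\overline\Psi(w))/(1+T+T^2)\qquad\mbox{and}\qquad(T-1)\det(1-T\overline\Psi(w)).\]
So the determinants of these links are $t-2$ and $2(t+2)$, and
\begin{equation}\label{eqn:det}
\det(\widehat w\cup B)=2\det(\widehat w)+8.
\end{equation}

We induct on the length of $w$. For a single letter, $\widehat w\cup B$ is the connected sum of a $(2,\pm4)$ torus link and a Hopf link, which has a connected alternating diagram. Otherwise, choose a letter whose deletion leaves a word $w'$ that is mixed or a single letter. One resolution of that crossing is $\widehat{w'}\cup B$. Call the other $J\cup B$.

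The diagram $J$ is alternating. It is also connected: if $w'$ is mixed, then the projection of the tangle $w'$ is already connected, and if $w'$ is a single letter, then $J$ is a one-crossing unknot. The disk at the level of the resolved crossing meets $J$ once, so $J\cup B$ is the connected sum of $J$ and a Hopf link. It is thus quasi-alternating, with determinant $2\det J$.

Counting spanning trees of the checkerboard graph gives $\det(\widehat w)=\det(\widehat{w'})+\det J$. By (\ref{eqn:det}),
\[\det(\widehat w\cup B)=\det(\widehat{w'}\cup B)+\det(J\cup B),\]
which completes the induction.
\end{proof}

\begin{definition}
Two words $w,w'$ are \emph{equivalent}, written $w\equiv w'$, if they contain each letter equally often, and $\tr w(P,Q)=\tr w'(P,Q)$ for all $2\times2$ matrices $P,Q$ over every field of characteristic zero.
\end{definition}

\begin{proposition}\label{prop:equiv}
Equivalent mixed words have isomorphic triply graded groups $\SKh(\widehat w)$, and isomorphic triply graded groups $\HFL(\widehat w\cup B)$.
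\end{proposition}

\begin{proof}
Over $\C(q)$, the algebra $TL_3$ is the product of $\C(q)$ and a $2\times2$ matrix algebra. Hence every trace function on it agrees on equivalent words, and so does the Euler characteristic of $\SKh$. By Subsection \ref{sec:SKh}, $k-j+2i$ is constant on $\SKh(\widehat w)$, and the summand $k=3$ shows that the constant is $-e(w)$. Thus the Euler characteristic and $e(w)$ determine $\SKh(\widehat w)$.

Equivalent words have the same number $|\widehat w|$ of components, since the trace in the $2$-dimensional irreducible representation of the symmetric group $S_3$ determines the cycle type. So they give the same polynomial (\ref{eqn:euler}). By Lemma \ref{lem:QA}, $\widehat w\cup B$ is thin. This polynomial, centered at the origin, therefore determines the dimension of $\HFL(\widehat w\cup B)$ in each Alexander bigrading.

It remains to find the constant $d-A_{\widehat w}-A_B$. By (\ref{eqn:euler}), the summand $A_B=3/2$ has dimension $2^{|\widehat w|}$. All of it must survive the spectral sequence of Lemma \ref{lem:ss}, so its top Maslov grading is $0$. Together with the bigraded dimensions, this fixes the constant.
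\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
We first recall why $w\equiv w^r$ for every word $w$. A generic pair of complex $2\times2$ matrices can be conjugated so that $P$ is diagonal and $Q$ is symmetric. Then $w^r(P,Q)$ is the transpose of $w(P,Q)$. So the two traces agree as polynomials in the entries of $P$ and $Q$.

Let $\phi$ be the substitution
\[\phi(a)=ba\,ba^2\,ba^3,\qquad\phi(b)=ba\,ba^2\,ba^4.\]
Like any substitution, it preserves equivalence. In the cyclic word $\phi(w)$, the runs of $a$'s have lengths $1,2,x_1,1,2,x_2,\dots$, where the $x_i\in\{3,4\}$ spell out $w$. So $\phi$ is injective on cyclic words. Moreover, a run of length $1$ is followed by one of length $2$ in $\phi(w)$, but by one of length $3$ or $4$ in $\phi(w')^r$. So $\phi(w)$ and $\phi(w')^r$ are never the same cyclic word.

Define sets of cyclic words by
\[W_0=\{a\},\qquad W_{p+1}=\phi(W_p)\cup\phi(W_p)^r.\]
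By induction, $W_p$ consists of $2^p$ mutually equivalent cyclic words. Choose $p$ with $2^p\geq N$, and let $\tau_1,\dots,\tau_N$ represent distinct elements of $\phi(W_p)$. These words are mixed and mutually equivalent. By the Cayley--Hamilton theorem, their $k$th powers are mutually equivalent as well. Proposition \ref{prop:equiv} gives (a) and (b) for $k\geq1$, and the case $k=0$ is trivial.

Finally, the quotient of $B_3$ by its center is $\Z/2*\Z/3$, with generators $s=\sigma_1\sigma_2\sigma_1$ and $v=\sigma_1\sigma_2$. In this quotient, $a=v^{-1}s$ and $b=vs$. Words in $a$ and $b$ are thus cyclically reduced in the free product, and two of them are conjugate only if they are the same cyclic word. Hence $\tau_i\not\sim\tau_j$ and $\tau_i\not\sim\tau_j^r$ for $i\neq j$.
\end{proof}

\begin{remark}
Theorem \ref{thm:powers} holds on three strands, whereas our proof of Theorem \ref{thm:rank} needs three disjoint pairs of strands. We have not settled the following.
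\end{remark}

\begin{question}
For $n=4$ or $5$, can infinitely many conjugacy classes in $B_n$ give groups $\HFL(\widehat\sigma\cup B)$ of the same total dimension?
\end{question}

\end{document}
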